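\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\bar\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{The Informational Fragility of Persuasion by Cheap Talk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender with state-independent preferences can often gain from cheap talk. We ask whether this gain survives infinitesimal private information of the receiver when there are many states. In the model of Chakraborty and Harbaugh, in any dimension, none of it does. For every convex sender-utility, every quasiconvex one without plateaus, and a generic continuous one, there is an arbitrarily weak private signal under which all equilibria give the sender at most her no-communication utility, up to an arbitrarily small error. For almost every smooth utility her influence on the receiver's action disappears too, and her robust gain tends to zero along all finite approximations of the state space. When the receiver has finitely many actions, robust persuasion remains possible. For games with a single relevant decision frontier and an arbitrary prior, we determine, up to a boundary case, when the sender's optimal utility is robust.
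\end{abstract}

\section{Introduction}

Salespeople, brokers and lobbyists want the same thing whatever they know, and yet their advice can be credible. \citet{CH} explained this in a cheap-talk game \citep{CS} in which an informed sender (she) cares only about the estimate formed by a receiver (he). If the state has two or more dimensions, she can always influence this estimate in equilibrium, and if her utility is strictly quasiconvex she strictly gains by doing so. \citet{LR} showed that, in general, her best equilibrium utility is the quasiconcave envelope of her indirect utility.

These results assume that the receiver knows nothing beyond the prior. \citet{AGS} asked what remains if he also sees a very weak private signal. Their \emph{informationally robust utility} is the sender's best equilibrium utility under the worst such signal, in the limit as its precision vanishes. With two states and finitely many actions they found that a good deal can remain. In particular, the optimal utility is robust when it can be reached by sometimes revealing a state. They left larger state spaces open. These include the multidimensional environments for which the theory was first developed.

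In this paper we compute the robust utility in the model of \citet{CH}, for the preferences that make talk persuasive and for generic preferences. It equals the utility of silence. Theorem~\ref{th:main} proves this for every quasiconvex utility without plateaus, and hence for every convex utility. It holds in all dimensions and requires no smoothness. A single weak signal, with finitely many realizations, removes the gain from all equilibria at once, whatever the number of messages.

Theorem~\ref{th:generic} drops quasiconvexity. For almost every smooth utility, some weak signal forces the receiver's action in every equilibrium to be close, with high probability, to the one he would take without advice. The signals in question are not isolated: those that remove the sender's gain can be chosen with polynomial likelihoods, and they keep this property when perturbed (Corollary~\ref{cor:open}). Nor is a continuum of states essential. By Theorem~\ref{th:finite}, for smooth utilities of either kind the robust gain tends to zero along every sequence of finite state spaces that approximates the prior.

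We then return to finitely many actions, where the receiver can ignore a weak signal altogether. Theorem~\ref{th:actions} treats arbitrary priors in games in which one decision frontier separates the actions above the sender's optimal utility from those below it. Robustness turns out to be decided by linear optimization over the pools of unfavorable states that may be left behind by a favorable message. With two states there is one such pool, and we recover the condition of \citet{AGS}. With more states, robustness can fail where it held with two, and hold where it failed.

\subsection{Illustrative Examples}

\begin{example}\label{ex:1}
The state lies in $[-1,1]$, the receiver's action $a$ is its conditional expectation, and the sender's utility is $a^2$.
\end{example}

Under a symmetric prior, silence yields $0$. If the state is $-1$ or $1$, full revelation yields $1$, and it is an equilibrium whatever the receiver knows. If the state is uniform and the receiver is uninformed, revealing its sign is an equilibrium that yields $1/4$. Theorem~\ref{th:main} says that the robust utility under the uniform prior is nevertheless $0$.

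To see the idea, mark a few short intervals near $0$, and think of them as points $p_1,p_2,p_3$. Let the receiver observe a vector $s$ of small numbers, whose likelihood is $1+s_i$ at $p_i$ and $1$ at unmarked states. Suppose two messages induce the expectations $a$ and $-a$, with $a$ much larger than all the $|p_i|$, and that they give $p_i$ the probabilities $q_i^+$ and $q_i^-$. Evidence for $p_i$ pulls the action toward $0$, which hurts the sender. At $p_i$ she would therefore deviate to a message that rules out $p_i$, if there were one. So all the $q_i^\pm$ are positive.

Now compare her utilities from the two messages as functions of $s_i$. Their first derivatives at $0$ agree if $q_i^+(a-p_i)=q_i^-(a+p_i)$, and this can be arranged. Their second derivatives then agree only if $q_i^+=q_i^-$, that is, only if $p_i=0$. The two messages are thus different bets on the receiver's signal. Finally, perturb the distribution of the signal at the unmarked states by a far smaller amount, which oscillates rapidly with the state. At these states the sender chooses between the two bets according to the oscillation. Her message then says almost nothing about the location of the state, and so cannot induce $\pm a$.

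\begin{example}\label{ex:2}
The state lies in $[0,1]$ and has mean $1/2$. As in the first example of \citet{AGS}, there are three actions. The receiver takes the first if his expectation is below a threshold $x\in[0.1,0.5)$, the second if it is between $x$ and $0.6$, and the third if it is above $0.6$. The sender's utilities are $3$, $1$ and $4$.
\end{example}

Both for the prior on $\{0,1\}$ and for the uniform prior, the best equilibrium utility without private information is $3$. For the former it is robust at every $x$. For the latter, Theorem~\ref{th:actions} shows that it is robust if $x>0.6-\sqrt{0.05}\approx0.376$, and is not robust if $x$ is below this number.

\subsection{Related Literature}

We take the game from \citet{CH} and \citet{LR}, and the question and the notion of robustness from \citet{AGS}. The analysis in that paper rests on two-message equilibria and on two indifference conditions, one for each state. With many states there is no such reduction. Other work on informed receivers includes \citet{Seidmann} and \citet{Watson}, in which the receiver's information helps communication, and \citet{Lai} and \citet{IS}, in which it can hinder it.

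The closest negative result is that of \citet{DK}. They show that the influential equilibria of \citet{CH} do not survive private shocks to the sender's \emph{preferences} in the manner of \citet{Harsanyi}. \citet{Barton} proves a similar result for finite games. He and \citet{SGGK} also study which equilibria survive slightly state-dependent preferences. We borrow from these papers the idea that a nearly indifferent sender sorts on noise. In our setting, however, preferences are fixed and commonly known. Noise affects the sender only through the receiver's reaction to his signal, and she can shape that reaction by choosing which states to pool. If she can make all messages the same bet on the signal, noise has no effect. Our main task is to build a signal for which she cannot. The distinction matters, since Theorem~\ref{th:actions} exhibits games in which persuasion survives every weak signal.

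The positive half of Theorem~\ref{th:actions} uses an auxiliary zero-sum game, in the spirit of \citet{GR}. We also use two standard mathematical ideas: monotone correspondences are single-valued almost everywhere \citep{Zarantonello}, and genericity can be established by adding a random polynomial \citep{HSY}. We prove the versions that we need.

\section{Model}

The state $\omega$ lies in a compact convex set $\Omega\subset\real^k$, where $k\ge1$. It is drawn from a prior $\pi$ with mean $\bo$. The receiver has an action set $A$ and a utility $u_R(a,\omega)$, and the sender has a utility $u(a)$. Except in Section~\ref{sec:actions} we follow \citet{CH}: $A=\Omega$, $u_R(a,\omega)=-|a-\omega|^2$, and $u$ is continuous. The receiver thus plays his posterior mean. Our results on utilities apply equally whenever the sender's indirect utility is a continuous function of that mean.

Call $\pi$ \emph{rich} if it is atomless and its support contains a neighborhood of $\bo$ in $\real^k$. A prior with a density and full support, as in \citet{CH}, is rich.

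An \emph{information structure} $F$ consists of a standard Borel probability space $(S,\lambda)$ and a measurable family of densities $f_\omega=f(\cdot|\omega)$ with respect to $\lambda$. It is \emph{finite} if $S$ is. For $\delta\in(0,\frac12]$, let $\F_\delta$ be the class of structures with $|f-1|\le\delta$. With two states this is the class used by \citet{AGS}, up to a factor of two in $\delta$.

The sender observes $\omega$ and sends a message $m$ from a standard Borel space $M$, according to a strategy $\sigma:\Omega\to\Delta(M)$. The receiver observes $m$ and a signal $s$, drawn from $f_\omega$ independently of $m$ given $\omega$. He plays $\rho(m,s)\in\Delta(A)$. Write
\[
U(\omega,m)=\int u(\rho(m,s))f(s|\omega)\,d\lambda(s).
\]
The pair $(\sigma,\rho)$ is an \emph{equilibrium} if
\begin{enumerate}
\item almost surely, $\rho(m,s)$ is optimal for the receiver given $(m,s)$; and
\item almost surely $U(\omega,m)\ge U(\omega,m')$, where $(\omega,m)$ and $(\omega',m')$ are independent draws from the joint distribution of states and messages.
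\end{enumerate}
Only deviations to messages in use are tested, so our negative results also hold under any stronger definition.

Let $v^*_F(\pi)$ be the supremum of the sender's expected utility over all equilibria, and let $v^*_0(\pi)$ be its value when there is no signal. The \emph{informationally robust utility} is
\[
\hat v(\pi)=\lim_{\delta\to0}\ \inf_{F\in\F_\delta}v_F^*(\pi).
\]
Babbling is always an equilibrium, and the trivial structure lies in every $\F_\delta$. Hence $u(\bo)\le\hat v(\pi)\le v_0^*(\pi)$.

\section{Results}

Say that $u$ has \emph{no plateaus} if the set $\{u=t\}$ has empty interior for every $t>u(\bo)$. A convex function has no plateaus, since its local minima are global. Neither does a strictly increasing function of $\max_i a_i$, the utility of a salesperson who recommends one of $k$ products.

\begin{theorem}\label{th:main}
Let $\pi$ be rich, and let $u$ be quasiconvex with no plateaus. For all $\delta,\eps>0$ there is a finite $F\in\F_\delta$ with $v_F^*(\pi)<u(\bo)+\eps$. Consequently,
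\[
\hat v(\pi)=u(\bo).
\]
\end{theorem}

The proof follows Example~\ref{ex:1}. We mark finitely many small balls near $\bo$, and let the signal carry weak evidence about each of them. Every message then has a \emph{response function}, which gives the sender's utility as a function of the signal. There are three steps.

First, we add much weaker noise to the signal distribution at the unmarked states. In the limit, the noise alone determines which response function the sender chooses there, up to an additive constant. If we group the messages by response function, the average state in each group is therefore close to $\bo$. This step holds for any $u$.

Second, if the sender gains from communication, then every message gives positive probability to every marked ball. Otherwise she would escape the evidence against her by sending a message that rules out her ball.

Third, if two such messages have the same response function, then the sublevel sets of $u$ have almost the same supporting hyperplane at their posterior means. Matching the first-order effects of the signal would not imply this. We also use the normalization in Bayes' rule, which turns equality of response functions into a quadratic identity. The posterior means within a group thus lie near one hyperplane, and so does their average. This hyperplane is bounded away from $\bo$, contrary to the first step.

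\subsection{Generic Preferences}

\citet{CH} obtain influential equilibria for all continuous preferences when $k\ge2$. The next result shows that, for almost all smooth preferences, this influence is not robust either.

\begin{theorem}\label{th:generic}
Let $\pi$ be rich, and let $u_0$ be of class $C^{4k+4}$ on a neighborhood of $\Omega$. For Lebesgue-almost every polynomial $P$ of degree at most $8k+7$, the utility $u=u_0+P$ has the following property. For all $\delta,\eps>0$ there is a finite $F\in\F_\delta$ such that, in every equilibrium, the receiver's action is within $\eps$ of $\bo$ with probability at least $1-\eps$. In particular, $\hat v(\pi)=u(\bo)$.
\end{theorem}

The receiver thus loses the benefit of advice as well. Genericity replaces the third step above: for these utilities, a nonconstant response function identifies the posterior mean of its message.

Because the structures in Theorems~\ref{th:main} and~\ref{th:generic} are finite, a continuity argument lets us perturb both the signal and the utility.

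\begin{corollary}\label{cor:open}
Let $\pi$ be rich.
\begin{enumerate}
\item Let $u$ be as in Theorem~\ref{th:main} or Theorem~\ref{th:generic}, and let $\delta,\eps>0$. There is a finite $F\in\F_\delta$, with likelihoods polynomial in $\omega$, such that $v^*_{F'}(\pi)<u(\bo)+\eps$ for every $F'$ on the same signal space whose likelihoods are uniformly close enough to those of $F$.
\item The set of utilities with $\hat v(\pi)=u(\bo)$ contains a dense $G_\delta$ subset of $C(\Omega)$.
\end{enumerate}
\end{corollary}

\subsection{Large Finite State Spaces}

Continuity alone does not carry these results over to finite state spaces. In the definition of $\hat v$ the signal vanishes while the prior stays fixed, so we need a bound that is uniform in $\delta$. Smoothness provides one.

\begin{theorem}\label{th:finite}
Let $\pi$ be rich. Suppose that $u$ is as in Theorem~\ref{th:generic}, or that $u$ is quasiconvex, is $C^2$ on a neighborhood of $\Omega$, and has nonzero gradient at all points of $\Omega$ where $u>u(\bo)$. Then for every sequence of priors $\pi_n$ converging weakly to $\pi$,
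\[
\lim_{n\to\infty}\hat v(\pi_n)=u(\bo).
\]
\end{theorem}

The second hypothesis holds for every convex $C^2$ utility. In Example~\ref{ex:1}, let $\pi_n$ be uniform on $2n$ equally spaced points from $-1$ to $1$. Then $v_0^*(\pi_n)\ge1/4$ for all $n$, and $\hat v(\pi_1)=1$, but $\hat v(\pi_n)\to0$.

\subsection{Finitely Many Actions}\label{sec:actions}

Now let $A$ be finite, let each $u_R(a,\cdot)$ be affine, and let $u$ be injective. The prior is arbitrary. Affinity is no restriction when there are finitely many states, since these can be placed at the vertices of a simplex. An action is \emph{optimal at} $p\in\Omega$ if it is a best reply to beliefs with mean $p$.

We use the securability theorem of \citet[Theorem 1]{LR}, in the following form: $v_0^*(\pi)\ge t$ if and only if there is a distribution of posteriors, averaging to $\pi$, such that at almost every posterior some best reply gives the sender at least $t$. In particular, $v_0^*(\pi)=u(a^*)$ for some action $a^*$. We assume that communication is needed, that is, that $a^*$ is not optimal at $\bo$.

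Say that the game has a \emph{single frontier} if there are actions $a^-,a^+$ with $u(a^-)<u(a^*)<u(a^+)$ such that $d=u_R(a^+,\cdot)-u_R(a^-,\cdot)$ satisfies the following.
\begin{enumerate}
\item At each point of $\Omega$ where $d=0$, the optimal actions are exactly $a^-$ and $a^+$.
\item At no other point are an action with $u<u(a^*)$ and an action with $u>u(a^*)$ both optimal.
\item $d(\bo)<0$, $\pi(d>0)>0$, and $\pi(d=0)=0$.
\end{enumerate}
A \emph{residual pool} is a measure $\nu\le\pi$ that is concentrated on $\{d<0\}$ and satisfies $\int d\,\mathrm d\nu=d(\bo)$. It is what remains of the prior after all the states that favor $a^+$ have been pooled with just enough of the others to make the receiver indifferent. Its mean is $\int\omega\,\mathrm d\nu/\nu(\Omega)$.

\begin{theorem}\label{th:actions}
Suppose the game has a single frontier.
\begin{enumerate}
\item If $a^*$ is the only optimal action at the mean of every residual pool, then $\hat v(\pi)=v_0^*(\pi)$.
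\item If $a^*$ is not optimal at the mean of some residual pool, then $\hat v(\pi)<v_0^*(\pi)$.
\end{enumerate}
\end{theorem}

Equivalently, the criterion is the sign of the maximum of $\int(u_R(a,\cdot)-u_R(a^*,\cdot))\,\mathrm d\nu$ over actions $a\ne a^*$ and residual pools $\nu$. Only the case in which this maximum is zero is left undecided.

For the intuition, suppose each favorable state has a message of its own. The receiver uses his signal to test that state against its imitators. As this is the best test for the purpose, the sender in that state does not want to deviate. In the unfavorable states she either imitates or settles for $a^*$. Which of these states settle is determined by the signal, and so $a^*$ must be optimal whichever ones do.

In Example~\ref{ex:2} with the uniform prior, a residual pool satisfies $\int(0.6-\omega)\,\mathrm d\nu=0.1$. The pools with the lowest and highest means are the intervals $[0,0.2]$ and $[0.6-\sqrt{0.2},0.6]$. The means thus range from $0.1$ to $0.6-\sqrt{0.05}$, which gives the threshold stated there. Now set $x=0.4$ and add a fourth action, worth $0$ to the sender and optimal below $0.05$. The utility $3$ is still robust under the uniform prior. It is not robust under the prior on $\{0,1\}$, whose only residual pool has mean $0$.

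\section{Conclusion}

When the state space is rich and the receiver's action adjusts continuously, the gain from cheap talk with state-independent preferences can be removed entirely by an arbitrarily weak private signal. We proved this for quasiconvex utilities without plateaus and for generic utilities. The robust equilibria that we found with finitely many actions are built around a message after which the receiver disregards his signal.

Like the definition of $\hat v$, these results concern the worst weak signal, and other weak signals may leave persuasion intact. We do not know whether Theorem~\ref{th:main} extends to all continuous utilities without plateaus. It also remains to find a rate in Theorem~\ref{th:finite}, and to compute $\hat v$ in general finite-action games with many states.

\newpage
\appendix
\begin{center}
{\Large\textbf{Appendix}}
\end{center}

\section{Proofs}

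After a translation and a scaling, we assume throughout that $\bo=0$ and that $\Omega$ lies in the closed unit ball. Write $a_m=\E[\omega|m]$. Under any $F\in\F_\delta$,
\begin{equation}\label{eq:move}
\big|\E[\omega|m,s]-a_m\big|
=\frac{\big|\E[(\omega-a_m)(f(s|\omega)-1)\,|\,m]\big|}{\E[f(s|\omega)\,|\,m]}\le4\delta .
\end{equation}

\subsection{Lemmas}

Let $\osc(\delta)=\max\{|u(p)-u(p')|:p,p'\in\Omega,\ |p-p'|\le4\delta\}$.

\begin{lemma}\label{lem:level}
If an equilibrium under $F\in\F_\delta$ gives the sender expected utility $t$, then $|u(a_m)-t|\le3\osc(\delta)$ almost surely.
\end{lemma}

\begin{proof}
By \eqref{eq:move}, $|U(\omega,m)-u(a_m)|\le\osc(\delta)$ for all $\omega$ and almost all $m$. The incentive constraint then confines $u(a_m)$ to an interval of length $2\osc(\delta)$. Finally, $|t-\E u(a_m)|\le\osc(\delta)$.
\end{proof}

\paragraph{Markers.}
Let $\pi$ be rich. Let $B$ be the closed ball of radius $r$ about $0$, where $r$ is small enough that $2B$ lies in the support of $\pi$. \emph{Markers} are disjoint closed balls $L_1,\dots,L_K\subset B$ of positive radius, with $\pi$-null boundaries and total probability at most $1/2$. Each has positive probability. Since $\pi$ is atomless, there are markers of arbitrarily small radii and probabilities around any distinct interior points of $B$. Put
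\[
L_0=\Omega\setminus(L_1\cup\dots\cup L_K),\qquad \omega_0=\E_\pi[\omega|L_0].
\]
As $\bo=0$, we have $|\omega_0|\le r(1-\pi(L_0))/\pi(L_0)$. In particular, $\omega_0\in B$.

The \emph{summary} of a belief $\mu$ is $z=(q_i,b_i)_{i=0}^K$, where $q_i=\mu(L_i)$ and $b_i=\int_{L_i}\omega\,d\mu$. It lies in the compact set $Z$ defined by $q_i\ge0$, $\sum_i q_i=1$, $b_0\in q_0\Omega$, and $b_i\in q_iL_i$ for $i\ge1$. For $z\in Z$ we write $a=\sum_{i=0}^Kb_i$, and $p_i=b_i/q_i$ if $q_i>0$. Primes refer to a second summary $z'$. For $x\in[-\frac12,\frac12]^K$ define
\[
\alpha_z(x)=\frac{a+\sum_{i=1}^Kx_ib_i}{1+\sum_{i=1}^Kx_iq_i}\in\Omega,
\qquad \Phi_z(x)=u(\alpha_z(x)).
\]
Thus $\alpha_z(x)$ is the posterior mean after a signal whose likelihood is $1+x_i$ on $L_i$ and $1$ on $L_0$, and $\Phi_z$ is the response function.

\paragraph{Probes.}
Let $G_n\subset[-\frac12,\frac12]$ be finite sets with $G_n=-G_n$ and $\max G_n>0$, and put $S_n=G_n^K$. For $\varphi:S_n\to\real$ and $1\le i\le K$, let
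\[
X^i_n(\varphi)=\sum_{s\in S_n}s_i\varphi(s)\Big/\sum_{s\in S_n}s_i^2 .
\]
A \emph{probe} consists of such sets, together with linear maps $J_n:\real^{S_n}\to\ell^1$ that vanish on constants, such that the limits
\[
J(z)=\lim_nJ_n(\Phi_z),\qquad X^i(z)=\lim_nX_n^i(\Phi_z)
\]
exist uniformly on $Z$. These limits are continuous. If $q_i=0$, then $\Phi_z$ does not depend on $x_i$, and so $X^i(z)=0$.

\begin{lemma}\label{lem:probes}
\begin{enumerate}
\item (\emph{Value probe}.) For each $\delta\in(0,\frac12]$ there is a probe with $\max G_n=\delta$ such that $X^i(z)$ is a positive multiple of $\int_{[-\delta,\delta]^K}x_i\Phi_z(x)\,dx$, and $J(z)=J(z')$ if and only if $\Phi_z-\Phi_{z'}$ is constant on $[-\delta,\delta]^K$.
\item (\emph{Derivative probe of order $R$}.) Let $u$ be $C^R$ near $\Omega$, where $R\ge1$, and let $\delta_n\in(0,\frac12]$ tend to $0$. There is a probe with $\max G_n=\delta_n$ such that $X^i(z)=\partial_i\Phi_z(0)$ and $J(z)$ lists the partial derivatives of $\Phi_z$ at $0$ of orders $1,\dots,R$.
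\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, take $G_n=\{j2^{-n}\delta:|j|\le2^n\}$ and enumerate $\bigcup_nS_n$ as $x^1,x^2,\dots$. Let the $l$th coordinate of $J_n(\varphi)$ be $2^{-l}(\varphi(x^l)-\varphi(0))$ if $x^l\in S_n$, and $0$ otherwise. The functions $\Phi_z$ are uniformly bounded and equicontinuous, which gives the uniform convergence of $J_n$ and of the Riemann sums $X_n^i$. The points $x^l$ are dense in the cube, which gives the claim about $J$.

For part 2, take $G_n=\{j\delta_n/R:|j|\le R\}$. Interpolate $\varphi$ on $S_n$ by the polynomial of degree at most $2R$ in each variable, and let $J_n(\varphi)$ list the derivatives of this polynomial at $0$ of orders $1,\dots,R$. This map is exact on polynomials of degree at most $R$, and its norm is $O(\delta_n^{-R})$. On $S_n$, the function $\Phi_z$ differs from its Taylor polynomial of order $R$ by $o(\delta_n^R)$, uniformly in $z$. This gives the limit of $J_n$. The expansion of order one gives the limit of $X_n^i$.
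\end{proof}

The next lemma constructs the information structures used in Theorems~\ref{th:main}--\ref{th:finite}.

\begin{lemma}\label{lem:sorting}
Fix markers and a probe, and let $\pi_n\to\pi$ weakly. There are structures $F_n\in\F_{\max G_n}$ with signal sets $S_n$ that have the following property. Take an equilibrium under $(\pi_n,F_n)$ for each $n$, and let $\zeta$ be a weak limit, along a subsequence, of the distributions of the summary of the belief induced by the message. Then, under $\zeta$:
\begin{enumerate}
\item[(a)] $\E q_i=\pi(L_i)$ for all $i$.
\item[(b)] $\E[b_0|J]=\omega_0\,\E[q_0|J]$, and consequently $\E[a|J]\in B$, almost surely.
\item[(c)] If $i\ge1$ and $X^i<0$ almost surely on $\{q_i>0\}$, then $q_i>0$ almost surely on $\{q_0>0\}$.
\end{enumerate}
\end{lemma}

We call such a $\zeta$ a \emph{limit outcome}. Since $Z$ is compact, every subsequence of equilibria has one.

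\begin{proof}
\emph{Step 1: the noise.}
Let $Y=[-1,1]^{\mathbb N}$, with the product $\Lambda$ of uniform distributions. We claim that there are continuous maps $y_n:\Omega\to Y$ such that the distribution of $(\omega,y_n(\omega))$ under $\pi_n$ converges to $\pi\otimes\Lambda$.

For each $j$, partition $\Omega$ into finitely many Borel cells of diameter at most $1/j$. Since $\pi$ is atomless, there is a Borel map $\Omega\to Y$ whose distribution, conditional on any cell of positive probability, is $\Lambda$. By the theorems of Lusin and Tietze, it agrees with a continuous map $y^j$ outside a set of probability at most $1/j$. The distribution of $(\omega,y^j(\omega))$ under $\pi$ tends to $\pi\otimes\Lambda$ as $j\to\infty$. For fixed $j$, its distribution under $\pi_n$ tends to its distribution under $\pi$. It is therefore enough to take $y_n=y^{j(n)}$, where $j(n)\to\infty$ sufficiently slowly.

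\emph{Step 2: the signal.}
Let $\lambda$ be uniform on $S_n$, and let $\mathbf 1_s$ be the indicator of $s\in S_n$. For $\eta_n>0$ define
\[
f_n(s|\omega)=
\begin{cases}
1+s_i,&\omega\in L_i,\ i\ge1,\\
1+\eta_n|S_n|\,\ip{y_n(\omega)}{J_n(\mathbf 1_s)},&\omega\in L_0.
\end{cases}
\]
These functions integrate to one, because $G_n$ is symmetric and $J_n$ vanishes on constants. Let $\varphi_m(s)$ be the sender's utility after message $m$ and signal $s$, let $\bar\varphi_m$ be its average over $S_n$, and let $\kappa_n>0$ be the average of $s_i^2$. Then
\begin{equation}\label{eq:payoff}
U(\omega,m)=\bar\varphi_m+
\begin{cases}
\kappa_nX_n^i(\varphi_m),&\omega\in L_i,\ i\ge1,\\
\eta_n\ip{y_n(\omega)}{J_n(\varphi_m)},&\omega\in L_0.
\end{cases}
\end{equation}
Let $z$ be the summary of the belief induced by $m$. For fixed $n$, we have $\varphi_m\to\Phi_z$ on $S_n$ as $\eta_n\to0$, uniformly over all beliefs. We can thus choose $\eta_n$ so small that $F_n\in\F_{\max G_n}$ and, for all beliefs and all $i$,
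\begin{equation}\label{eq:eta}
\|J_n(\varphi_m-\Phi_z)\|_1\le\tfrac1n,\qquad
|X_n^i(\varphi_m-\Phi_z)|\le\tfrac1n,\qquad
\eta_n\|J_n(\varphi_m)\|_1\le\tfrac{\kappa_n}{n}.
\end{equation}

\emph{Step 3: the limit.}
Pass to a further subsequence along which the equilibrium distributions $Q_n$ of $(\omega,y_n(\omega),z)$ converge to a distribution $Q$ on the compact set $\Omega\times Y\times Z$. Under $Q$, the pair $(\omega,y)$ has distribution $\pi\otimes\Lambda$, and $z$ has distribution $\zeta$. For continuous $g$, Bayes' rule gives
\[
\E[(\mathbf 1_{L_i}(\omega)-q_i)g(z)]=0,\qquad
\E[(\omega\mathbf 1_{L_i}(\omega)-b_i)g(z)]=0
\]
under $Q_n$. The integrands are bounded and $Q$-almost everywhere continuous, so the same holds under $Q$. Hence
\begin{equation}\label{eq:bayes}
Q(\omega\in L_i\,|\,z)=q_i,\qquad \E_Q[\omega\mathbf 1_{L_i}(\omega)\,|\,z]=b_i\qquad(0\le i\le K).
\end{equation}
This proves (a).

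For two independent draws in equilibrium, add the inequalities $U(\omega,m)\ge U(\omega,m')$ and $U(\omega',m')\ge U(\omega',m)$. The terms $\bar\varphi$ in \eqref{eq:payoff} cancel. Divide by $\eta_n$ if $\omega,\omega'\in L_0$, and by $\kappa_n$ if $\omega\in L_i$ and $\omega'\in L_0$. By \eqref{eq:eta} and the definition of a probe, the following inequalities hold $Q_n\otimes Q_n$-almost surely, up to an error that tends to zero uniformly:
\begin{align}
\ip{y-y'}{J(z)-J(z')}&\ge0&&\text{if }\omega,\omega'\in L_0,\label{eq:mono}\\
X^i(z)-X^i(z')&\ge0&&\text{if }\omega\in\operatorname{int}L_i,\ \omega'\in L_0.\label{eq:escape}
\end{align}
The set $L_0$ is open in $\Omega$, so the sets on which these inequalities fail by more than a given positive amount are open. By the portmanteau theorem, both hold exactly, $Q\otimes Q$-almost surely.

\emph{Step 4: proof of (b).}
Let $\Gamma$ be the support of the distribution of $(y,J(z))$ conditional on $\omega\in L_0$. It is compact, it projects onto $Y$, and by continuity any two of its points satisfy \eqref{eq:mono}. Let $J_l^-(y)$ and $J_l^+(y)$ be the minimum and the maximum of the $l$th coordinate of $J$ on the fiber of $\Gamma$ over $y$. These functions are semicontinuous, and hence measurable. If $y$ and $y'$ differ only in coordinate $l$, and $y_l<y'_l$, then \eqref{eq:mono} gives $J_l^+(y)\le J_l^-(y')$. Along any line in direction $l$ the intervals $(J_l^-,J_l^+)$ are therefore disjoint, and all but countably many are empty. By Fubini's theorem, $J_l^-=J_l^+$ holds $\Lambda$-almost everywhere.

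Thus, on $\{\omega\in L_0\}$, $J(z)$ is almost surely a measurable function $H(y)$. Since $y$ and $\omega$ are independent, \eqref{eq:bayes} gives, for bounded measurable $g$,
\[
\E[b_0\,g(J)]=\E[\omega\mathbf 1_{L_0}(\omega)g(H(y))]
=\omega_0\,\E[\mathbf 1_{L_0}(\omega)g(H(y))]=\omega_0\,\E[q_0\,g(J)].
\]
This is the first claim in (b). The second follows because $|\omega_0|\le r$ and $|b_i|\le rq_i$ for $i\ge1$.

\emph{Step 5: proof of (c).}
The event $\{\omega\in\operatorname{int}L_i\}$ has positive probability. On it, $q_i>0$ almost surely by \eqref{eq:bayes}, and so $X^i(z)<0$. By \eqref{eq:escape} and independence, $X^i(z')<0$ almost surely on $\{\omega'\in L_0\}$. By \eqref{eq:bayes} again, $X^i<0$ holds $\zeta$-almost surely on $\{q_0>0\}$. This requires $q_i>0$.
\end{proof}

We also need an algebraic fact. Give the affine functions on $\real^k$ the Euclidean norm $\|d\|^2=d(0)^2+|\nabla d|^2$.

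\begin{lemma}\label{lem:algebra}
Suppose no nonzero polynomial of degree at most two vanishes at all of $c_1,\dots,c_K\in\real^k$. For every $\gamma>0$ there is $\xi>0$ with the following property. Let $p_i$ and $p_i'$ be within $\xi$ of $c_i$, and let $q_i,q_i'>0$. Then $p_1,\dots,p_K$ affinely span $\real^k$. Moreover, let $d,e,d',e'$ be affine functions such that $d$ and $e$ are linearly independent, $\|d\|=1$, and
\begin{equation}\label{eq:match}
q_id(p_i)=q_i'd'(p_i'),\qquad q_ie(p_i)=q_i'e'(p_i')\qquad(1\le i\le K).
\end{equation}
Then $|d(a')|<\gamma$ for every $a'$ in the closed unit ball with $d'(a')=0$.
\end{lemma}

\begin{proof}
The $c_i$ span affinely, and so do the $p_i$ when $\xi$ is small. In that case \eqref{eq:match} implies $d'\neq0$.

Suppose the last claim fails along a sequence $\xi\to0$. Replacing $(e,e')$ by a linear combination of $(e,e')$ and $(d,d')$, we may assume that $d$ and $e$ are orthonormal. Rescaling the $q'_i$ by a common factor, we may assume that $\|d'\|^2+\|e'\|^2=1$. By \eqref{eq:match},
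\[
d(p_i)e'(p_i')=e(p_i)d'(p_i').
\]
Pass to a subsequence along which $d,e,d',e'$ and $a'$ converge. In the limit, $de'-ed'$ vanishes at every $c_i$, and so it is the zero polynomial. After homogenization, $d$ and $e$ are nonproportional linear forms. Unique factorization then gives $d'=\tau d$ and $e'=\tau e$ for a constant $\tau$, which is nonzero by our normalization. Hence $d'(a')=0$ implies $d(a')=0$, contrary to $|d(a')|\ge\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

The second case of the following lemma is used for Theorem~\ref{th:finite}.

\begin{lemma}\label{lem:quasiconvex}
Let $\pi$ be rich, let $u$ be quasiconvex, and let $\eps>0$. There are markers for which no limit outcome is concentrated on $\{u(a)\ge u(0)+2\eps\}$, in each of the following cases.
\begin{enumerate}
\item[(V)] The utility has no plateaus, and we use a value probe with $\osc(\delta)\le\eps$.
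\item[(D)] The utility is $C^2$ near $\Omega$, with $\nabla u\ne0$ at the points of $\Omega$ where $u>u(0)$, and we use a derivative probe of order two.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r$ so small that $u<u(0)+\eps$ on $2B$. No nonzero polynomial vanishes on an open set, so the interior of $B$ contains distinct points $c_1,\dots,c_K$ as in Lemma~\ref{lem:algebra}. Take $\gamma=r/2$ in that lemma, and choose markers centered at the $c_i$ with radii at most $\xi$. Call a summary \emph{high} if $u(a)\ge u(0)+2\eps$, and \emph{full} if $q_1,\dots,q_K>0$.

For $p\in\Omega$ with $u(p)\ge u(0)+\eps$, let $C(p)=\{p'\in\Omega:u(p')\le u(p)\}$. This is a closed convex set that contains $2B$. In case (V),
\begin{equation}\label{eq:interior}
u<u(p)\quad\text{on the interior of }C(p).
\end{equation}
Indeed, suppose $u(p')=u(p)$ at an interior point $p'$. For small $\tau>0$, the points $p'+\tau(p'-c)$ with $c\in\operatorname{int}B$ form an open subset of $C(p)$. Since $u(c)<u(p')$, quasiconvexity gives $u\ge u(p')$ on this subset, which is therefore a plateau. Note that \eqref{eq:interior} places $p$ on the boundary of $C(p)$. Also, if $z$ is high and $x\in[-\delta,\delta]^K$, then $|\alpha_z(x)-a|\le4\delta$, and so \eqref{eq:interior} applies to $p=\alpha_z(x)$.

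\emph{Step 1: if $z$ is high and $q_i>0$, then $X^i(z)<0$.}
In case (V), raising $x_i$ replaces $\alpha_z(x)$ by a proper convex combination of itself and $p_i$. As $p_i$ is interior to $C(\alpha_z(x))$, so is the new point. By \eqref{eq:interior}, $\Phi_z$ is strictly decreasing in $x_i$, and the claim follows.

In case (D), put $d(p)=\nabla u(a)\cdot(p-a)$. This function is nonconstant, and by quasiconvexity it is nonpositive on $C(a)\supset2B$. Hence it is negative on $B$, and $X^i(z)=q_id(p_i)<0$.

\emph{Step 2.}
Let $z$ be high and full. We construct affine functions $d\neq0$ and $e$, with $d(a)=0$, $d\le0$ on $2B$, and $e(a)\ne0$, that have the following property. For every high and full $z'$ with $J(z')=J(z)$, there are affine $d'$ and $e'$ that satisfy \eqref{eq:match} and $d'(a')=0$.

In case (D), take $d$ as in Step 1 and let
\[
e(p)=q_1\big[(p_1-a)^{\top}\nabla^2u(a)(p-a)-d(p_1)-d(p)\big].
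\]
Then $e(a)=-q_1d(p_1)\neq0$. Differentiation gives $\partial_i\Phi_z(0)=q_id(p_i)$ and $\partial_1\partial_i\Phi_z(0)=q_ie(p_i)$. The functions $d',e'$ defined from $z'$ in the same way are thus as required.

In case (V), let $x$ be in the open cube $(-\delta,\delta)^K$. Choose a nonconstant affine function $g_x$ that vanishes at $\alpha_z(x)$ and is nonpositive on $C(\alpha_z(x))$. Suppose $v\in\real^K$ satisfies
\[
\sum_iv_iq_i'\big(p_i'-\alpha_{z'}(x)\big)=0.
\]
Then $\alpha_{z'}(x+\tau v)=\alpha_{z'}(x)$ for small $|\tau|$. Since $\Phi_z-\Phi_{z'}$ is constant, $\Phi_z(x+\tau v)=\Phi_z(x)$. Therefore
\[
0\ge\Big(1+\sum_i(x_i+\tau v_i)q_i\Big)\,g_x\big(\alpha_z(x+\tau v)\big)=\tau\sum_iv_iq_ig_x(p_i)
\]
for both signs of $\tau$, and the last sum vanishes. By linear algebra there is $\ell_x\in\real^k$ such that the function $g'_x(p)=\ell_x\cdot(p-\alpha_{z'}(x))$ satisfies
\[
q_ig_x(p_i)=q_i'g'_x(p_i')\qquad(1\le i\le K).
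\]
Take $d=g_0$ and $d'=g_0'$. The derivative of $\alpha_z$ at $0$ has columns $q_i(p_i-a)$, which span $\real^k$. The image of the open cube under $\alpha_z$ is thus a neighborhood of $a$ in $\real^k$, contained in $\Omega$. Since $a$ is on the boundary of $C(a)$, some $x$ in the open cube has $\Phi_z(x)>u(a)$. Then $a$ is interior to $C(\alpha_z(x))$, so $g_x(a)<0$. Take $e=g_x$ and $e'=g'_x$.

\emph{Step 3.}
The functions $d$ and $e$ of Step 2 are linearly independent. Scale $d$ and $d'$ so that $\|d\|=1$. From $d(a)=0$ and $|a|\le1$ we get $|\nabla d|\ge1/\sqrt2$. As $d\le0$ on $2B$, it follows that $d<-r/2$ on $B$. On the other hand, Lemma~\ref{lem:algebra} gives $d(a')>-r/2$ for every high and full $z'$ with $J(z')=J(z)$. So no average of such points $a'$ lies in $B$.

Now suppose a limit outcome is concentrated on high summaries. Then almost surely $a\notin B$, and hence $q_0>0$. By Step 1 and Lemma~\ref{lem:sorting}(c), almost every summary is full. For almost every value of $J$, the conditional distribution is thus concentrated on high and full summaries with that value of $J$. The previous paragraph gives $\E[a|J]\notin B$, contrary to Lemma~\ref{lem:sorting}(b).
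\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}}]
Fix $\eps>0$, and decrease $\delta$ if necessary so that $\osc(\delta)\le\eps$. Take the markers of Lemma~\ref{lem:quasiconvex}, the value probe, and the finite structures $F_n\in\F_\delta$ that Lemma~\ref{lem:sorting} gives for $\pi_n=\pi$. Suppose each $F_n$ had an equilibrium with utility above $u(0)+5\eps$. By Lemma~\ref{lem:level}, these equilibria would satisfy $u(a_m)\ge u(0)+2\eps$ almost surely. This closed condition would pass to a limit outcome, contrary to Lemma~\ref{lem:quasiconvex}. Hence $v^*_{F_n}(\pi)\le u(0)+5\eps$ for some $n$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:generic} and~\ref{th:finite}}

Let $R=4k+3$. For $w\in\real^k$ and $q\in\real$, let $T_u(a,w,q)\in\real^R$ list the derivatives of orders $1,\dots,R$, at $\tau=0$, of
\[
\tau\mapsto u\Big(a+\frac{\tau w}{1+\tau q}\Big).
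\]
Call $u$ \emph{separating} if it is $C^R$ near $\Omega$ and $T_u(a,w,q)\ne T_u(a',w',q')$ whenever $a,a'\in\Omega$ are distinct and $w\ne0$.

\begin{lemma}\label{lem:transversal}
In the setting of Theorem~\ref{th:generic}, for almost every $P$ the utility $u=u_0+P$ is separating and $\nabla u(0)\ne0$.
\end{lemma}

\begin{proof}
The gradient condition excludes only a proper affine subspace of the space $\mathcal P$ of polynomials of degree at most $2R+1=8k+7$. Let $W\subset\real^{4k+2}$ be the open set of tuples $(a,w,q,a',w',q')$ in which $a\ne a'$ lie in the open domain of $u_0$ and $w\ne0$. The map
\[
\Psi=T_{u_0+P}(a,w,q)-T_{u_0+P}(a',w',q')
\]
from $W\times\mathcal P$ to $\real^R$ is $C^1$, and it is affine in $P$.

Its derivative in $P$ is onto. To see this, take an affine $g$ with $g(a)=1$ and $g(a')=0$. The polynomials $g^{R+1}P_1$ with $\deg P_1\le R$ vanish to order $R$ at $a'$, and realize every Taylor expansion of order $R$ at $a$. The curve in the definition of $T$ has velocity $w\neq0$, so they also realize every value of $T_P(a,w,q)$.

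Hence $\Psi^{-1}(0)$ is a $C^1$ manifold of dimension $4k+2+\dim\mathcal P-R=\dim\mathcal P-1$. Its projection to $\mathcal P$ is a null set.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\pi$ be rich, and let $u$ be separating with $\nabla u(0)\neq0$. For every sufficiently small $r$ there are two markers such that, with any derivative probe of order $R$, every limit outcome has $a\in B$ almost surely.
\end{lemma}

\begin{proof}
Scale $u$ so that $g=\nabla u(0)$ is a unit vector. Let $r$ be so small that $|\nabla u-g|\le1/100$ on $B$, and put $\beta=r/100$. Then
\begin{equation}\label{eq:linear}
|u(p)-u(0)-g\cdot p|\le\beta\qquad(p\in B).
\end{equation}
Choose $L_2$ within $\beta$ of $0$ and $L_1$ within $\beta$ of $-rg/2$, so small that $|\omega_0|\le\beta$ and $\pi(L_1)\le\pi(L_2)/100$. Fix a limit outcome. Since $\delta_n\to0$, Lemma~\ref{lem:level} shows that $u(a)$ is almost surely equal to a constant $t$.

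Put $w_i=b_i-q_ia$ for $i=1,2$. The derivatives of $\Phi_z$ at $0$ in the variable $x_i$ alone form the vector $T_u(a,w_i,q_i)$, which is therefore part of $J(z)$. If some $w_i\ne0$, then separation implies that $J(z)\neq0$, because $T_u(a',0,0)=0$. It also implies that $a'=a$ whenever $J(z')=J(z)$. If $w_1=w_2=0$, then $\Phi_z$ is constant and $J(z)=0$.

On the event $D=\{J\ne0\}$ we thus have $a=\E[a|J]\in B$ almost surely, by Lemma~\ref{lem:sorting}(b). Outside $D$, if $q_i>0$ for $i\in\{1,2\}$, then $a=p_i\in L_i$. Consequently,
\begin{equation}\label{eq:near}
a\in B\quad\text{almost surely on }\{q_1+q_2>0\}.
\end{equation}

We claim that $t\ge u(0)-3\beta$. If $q_2>0$ with positive probability outside $D$, then $t\in u(L_2)$, and the claim follows from \eqref{eq:linear}. Otherwise, $D$ has probability at least $\E q_2=\pi(L_2)$. By parts (a) and (b) of Lemma~\ref{lem:sorting},
\[
\big|\E[a|D]\big|\le\big|\E[b_0+b_2|D]\big|+\big|\E[b_1|D]\big|
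\le\beta+r\,\frac{\pi(L_1)}{\pi(L_2)}\le2\beta .
\]
Averaging \eqref{eq:linear} at $p=a$ over $D$ again gives the claim.

By the claim, \eqref{eq:linear} and \eqref{eq:near}, almost surely on $\{q_1>0\}$ we have $a\in B$ and $g\cdot a\ge-4\beta$. Also, $g\cdot p_1\le-49\beta$ and $|p_1-a|\le2r$. Hence
\[
X^1(z)=q_1\nabla u(a)\cdot(p_1-a)\le q_1(-45\beta+2\beta)<0 .
\]
By Lemma~\ref{lem:sorting}(c), $q_1>0$ almost surely on $\{q_0>0\}$. So $q_1+q_2>0$ almost surely, and \eqref{eq:near} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:generic}}]
The utilities of the theorem are those given by Lemma~\ref{lem:transversal}. Apply Lemma~\ref{lem:generic} with $r<\eps/2$, and let $F_n$ be given by Lemma~\ref{lem:sorting} for $\pi_n=\pi$ and any $\delta_n\to0$. Suppose that for infinitely many $n$ there is an equilibrium in which the action has norm above $\eps$ with probability greater than $\eps$. By \eqref{eq:move}, for large such $n$ the event $\{|a_m|\ge\eps/2\}$ has probability greater than $\eps$. Some limit outcome then gives the closed set $\{|a|\ge\eps/2\}$ probability at least $\eps$, contrary to Lemma~\ref{lem:generic}. So $F_n$ is as required for all large $n$.
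\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:finite}}]
Babbling gives $\liminf_n\hat v(\pi_n)\ge u(0)$. Suppose that $\limsup_n\hat v(\pi_n)>u(0)+2\eps$ for some $\eps>0$. By the definition of $\hat v$, there are $\delta_n\to0$ such that
\[
v_F^*(\pi_n)\ge\hat v(\pi_n)-1/n\qquad\text{for all }F\in\F_{\delta_n}.
\]
In the quasiconvex case, take the markers of Lemma~\ref{lem:quasiconvex}. In the generic case, take those of Lemma~\ref{lem:generic}, with $r$ so small that $u<u(0)+\eps$ on $B$. Use the derivative probe of the corresponding order with these $\delta_n$, and let $F_n\in\F_{\delta_n}$ be given by Lemma~\ref{lem:sorting} for the priors $\pi_n$.

Along a subsequence there are equilibria under $(\pi_n,F_n)$ whose utilities converge to some $t>u(0)+2\eps$. By Lemma~\ref{lem:level}, they have a limit outcome in which $u(a)=t$ almost surely. This contradicts Lemma~\ref{lem:quasiconvex} in the first case, and Lemma~\ref{lem:generic} in the second.
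\end{proof}

\subsection{Proof of Corollary~\ref{cor:open}}

\begin{lemma}\label{lem:usc}
Fix $\pi$ and a finite $(S,\lambda)$. Then $v_F^*(\pi)$ is jointly upper semicontinuous in $u\in C(\Omega)$ and $F\in\F_{1/2}$, where likelihoods are compared in $L^1(\pi\otimes\lambda)$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the compact set of densities $g$ on $S$ with $|g-1|\le1/2$. Regard the belief induced by a message as a distribution $\mu$ over pairs $(\omega,g)\in\Omega\times\mathcal D$, where $g=f_\omega$. A sender who faces the density $g$ and induces $\mu$ obtains
\[
\sum_s\lambda(s)g(s)\,u\left(\frac{\int\omega' g'(s)\,d\mu(\omega',g')}{\int g'(s)\,d\mu(\omega',g')}\right).
\]
This is jointly continuous in $(u,g,\mu)$.

Let $(u_n,F_n)\to(u,F)$, take an equilibrium for each $n$, and consider any subsequential weak limit of the distributions of $(\omega,g,\mu)$. In the limit, $\omega$ has distribution $\pi$ and $g=f_\omega$ almost surely. The identities $\E[h_1(\omega,g)h_2(\mu)]=\E[h_2(\mu)\int h_1\,d\mu]$, for continuous $h_1$ and $h_2$, pass to the limit. So $\mu$ is still the conditional distribution of $(\omega,g)$ given $\mu$. The incentive constraints pass to the limit by the portmanteau theorem, as in Lemma~\ref{lem:sorting}. Sending the message $\mu$ is thus an equilibrium under $(u,F)$, and it yields the limiting utility.
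\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:open}}]
For part 1, start from a finite $F\in\F_{\delta/2}$ with $v_F^*(\pi)<u(0)+\eps$. The map $\omega\mapsto f_\omega$ takes values in the compact convex set of densities within $\delta/2$ of $1$. It is an $L^1$ limit of continuous maps into that set. These in turn are uniform limits of polynomial maps into its affine hull, which eventually define structures in $\F_\delta$. Now apply Lemma~\ref{lem:usc}.

For part 2 and $n\ge2$, let $O_n$ be the set of $u\in C(\Omega)$ for which some finite $F\in\F_{1/n}$ has $v_F^*(\pi)<u(0)+1/n$. It is open by Lemma~\ref{lem:usc}, and dense by Theorem~\ref{th:generic}. Every $u\in\bigcap_nO_n$ has $\hat v(\pi)=u(0)$, and Baire's theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:actions}}

Normalize $u(a^-)=0$ and $u(a^+)=1$, and put $t=u(a^*)\in(0,1)$. We identify a measure $\nu\le\pi$ with its density, and use the weak$^*$ topology of $L^\infty(\pi)$. In this topology these measures form a compact metrizable set.

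For a given $F\in\F_\delta$, a \emph{test} is an element $\varphi$ of $L^\infty(\lambda)$ with $0\le\varphi\le1$. It specifies the probability of $a^+$ at each signal. The set $\mathcal T$ of tests is convex, and it is compact and metrizable in the weak$^*$ topology. The pairing $\ip{\varphi}{g}=\int\varphi g\,d\lambda$ is jointly continuous on $\mathcal T\times L^1(\lambda)$.

\begin{lemma}\label{lem:saddle}
There is a distribution of triples $(\omega,\varphi,\iota)\in\Omega\times\mathcal T\times\{0,1\}$, with first marginal $\pi$, such that:
\begin{enumerate}
\item[(a)] almost surely on $\{\iota=0\}$, $d(\omega)\le0$ and $\varphi\equiv t$;
\item[(b)] almost surely $\ip{\varphi}{f_\omega}\ge\max\{t,\ip{\varphi'}{f_\omega}\}$, where $\varphi'$ comes from an independent draw;
\item[(c)] $\E[\iota\,h(\varphi)\,d(\omega)\ip{\varphi-\chi}{f_\omega}]\ge0$ for all $\chi\in\mathcal T$ and all continuous $h\ge0$ on $\mathcal T$.
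\end{enumerate}
\end{lemma}

\begin{proof}
Call $(\omega,f_\omega)\in\Omega\times L^1(\lambda)$ the sender's type. Suppose first that there are finitely many types, none with $d=0$ and at least one with $d>0$. Index those with $d>0$ by $i\geq1$ and the others by $j$. Write $\pi_i,d_i,f_i$ for the probability, value of $d$ and signal density of type $i$, and likewise for $j$.

Consider a zero-sum game. The maximizer chooses a test $\varphi_i$ for each $i$. The minimizer chooses, for each $j$, a distribution $\sigma_j$ over the indices $i$ and an extra option $0$. The payoff is
\[
\sum_i\pi_id_i\ip{\varphi_i}{f_i}
-\sum_j\pi_j|d_j|\Big(\sigma_j(0)t+\sum_i\sigma_j(i)\ip{\varphi_i}{f_j}\Big).
\]
This is continuous and affine in each strategy, and the strategy sets are compact and convex. By the minimax theorem there is a saddle point. Assign $(\varphi_i,1)$ to type $i$. Assign to type $j$ the pair $(\varphi_i,1)$ with probability $\sigma_j(i)$, and the pair $(t,0)$ with probability $\sigma_j(0)$.

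Then (a) holds, and the minimizer's optimality gives (b) for the types $j$. The maximizer's optimality says that, for all $i$ and all $\chi\in\mathcal T$,
\[
\pi_id_i\ip{\varphi_i-\chi}{f_i}\ge\sum_j\pi_j|d_j|\sigma_j(i)\ip{\varphi_i-\chi}{f_j}.
\]
Multiplying by $h(\varphi_i)$ and summing over $i$ gives (c). If $\chi\equiv t$, or if $\chi$ is another of the chosen tests, then the right-hand side is nonnegative by the minimizer's optimality. This gives (b) for the types $i$.

In general, the type distribution lives on a Polish space, and $\pi(d=0)=0<\pi(d>0)$. It is therefore a weak limit of finitely supported distributions of the kind just treated, for instance of its empirical distributions. The resulting distributions of the type and $(\varphi,\iota)$ are tight. Conditions (a) and (b) say that certain closed sets have probability one, and the integrands in (c) are bounded and continuous. So all three hold for any weak limit point.
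\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:actions}}]
\emph{Part 1.}
Let $F\in\F_\delta$, and let the sender send the message $m=(\varphi,\iota)$ given by Lemma~\ref{lem:saddle}. If $\iota=0$, the receiver plays $a^*$. If $\iota=1$, he plays $a^+$ with probability $\varphi(s)$ and $a^-$ otherwise, where we fix a jointly measurable version of $(\varphi,s)\mapsto\varphi(s)$. By (a) and (b), the sender's incentive constraints hold and her utility is at least $t$. It remains to show that the receiver best-replies whenever $\delta$ is below a bound that does not depend on $F$.

Apply (c) to a countable dense set of tests $\chi$. It follows that, for almost every message with $\iota=1$, the test $\varphi$ maximizes $\ip{\chi}{\E[d(\omega)f_\omega|m]}$ over $\chi\in\mathcal T$. The receiver thus chooses optimally between $a^-$ and $a^+$. The function $\E[d(\omega)f_\omega|m]$ is within $\delta\|d\|_\infty$ of the constant $d(a_m)$. So if $|d(a_m)|>\delta\|d\|_\infty$, then $\varphi\equiv0$ or $\varphi\equiv1$.

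The first possibility violates (b). If the second had positive probability, then (b) would give $\varphi\equiv1$ almost surely, and (a) would give $\iota=1$ almost surely. Then (c), with $h=1$ and $\chi=0$, would give $d(\bo)\ge0$, which is false. Hence
\[
|d(a_m)|\le\delta\|d\|_\infty\quad\text{almost surely on }\{\iota=1\}.
\]
By \eqref{eq:move}, the first frontier condition and compactness, no action other than $a^-$ and $a^+$ is optimal after these messages when $\delta$ is small.

Let $\nu\le\pi$ be the measure of states that send $\iota=0$. It is concentrated on $\{d<0\}$, and $|\int d\,\mathrm d\nu-d(\bo)|\le\delta\|d\|_\infty$. As $\delta\to0$, every limit point of measures with these properties is a residual pool, and in particular is nonzero. By the hypothesis and compactness, for small $\delta$ the action $a^*$ is uniquely optimal at all points within $4\delta$ of the mean of any such $\nu$. By \eqref{eq:move}, it is then optimal after $\iota=0$ and every signal. Thus $\hat v(\pi)\ge t=v_0^*(\pi)$, and the reverse inequality always holds.

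\emph{Part 2.}
There is an action $\tilde a$ such that $g=u_R(\tilde a,\cdot)-u_R(a^*,\cdot)$ has a positive integral with respect to some residual pool. For $c\in\real$, split $\{d<0\}$ into the sets $N_>$, $N_=$ and $N_<$ on which $g/|d|$ is greater than, equal to, and less than $c$. Since $0<|d(\bo)|<\int_{\{d<0\}}|d|\,\mathrm d\pi$, we can choose $c$ so that
\begin{equation}\label{eq:quantile}
\int_{N_>}|d|\,\mathrm d\pi\le|d(\bo)|\le\int_{N_>\cup N_=}|d|\,\mathrm d\pi .
\end{equation}
Every residual pool satisfies $\int g\,\mathrm d\nu=c|d(\bo)|+\int(g-c|d|)\,\mathrm d\nu$. A residual pool that equals $\pi$ on $N_>$ and vanishes on $N_<$ therefore maximizes $\int g\,\mathrm d\nu$, and so has $\int g\,\mathrm d\nu>0$.

Let $h$ equal $-1$ on $N_>$, $-2/3$ on $N_=$, $-1/3$ on $N_<$, and $1$ on $\{d\ge0\}$. Note that $d(\omega)h(\omega)>0$ almost surely. Let $\lambda$ be uniform on $[-1,1]$, and define $F^\delta\in\F_\delta$ by $f(s|\omega)=1+\delta h(\omega)s$. Writing $\varphi_m(s)=u(\rho(m,s))$, we have
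\[
U(\omega,m)=\bar\varphi_m+\delta h(\omega)\beta_m,\qquad
\text{where }\ \bar\varphi_m=\int\varphi_m\,d\lambda,\quad\beta_m=\int s\varphi_m(s)\,d\lambda(s).
\]

Suppose that $\hat v(\pi)=t$. Then there are $\delta_n\to0$ and equilibria under $F^{\delta_n}$ whose utilities converge to some $t'\ge t$. The incentive constraints give $\bar\varphi_m\to t'$. Here and below, limits are uniform over messages outside a null set.

If $t'>t$, then for large $n$ every message leads with positive probability to an action with $u>t$. By \eqref{eq:move}, $a_m$ is within $4\delta_n$ of the closed set on which such an action is optimal. A weak limit of the distributions of posteriors would then give $v_0^*(\pi)>t$, by the securability theorem. Hence $t'=t$.

Each action is optimal on a closed set, and there are finitely many actions. By \eqref{eq:move} and compactness, for large $n$ all the actions used with positive probability after $m$ are optimal at a common point, whose distance from $a_m$ tends to zero. Call $m$ a \emph{frontier message} if these actions include one with $u<t$ and one with $u>t$.

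By the first two frontier conditions, only $a^-$ and $a^+$ are used after a frontier message, and $d(a_m)\to0$. The receiver's gain from $a^+$ at the signal $s$ has the sign of
\[
d(a_m)+\delta_ns\,\E[d(\omega)h(\omega)|m],
\]
which is strictly increasing in $s$. So $\varphi_m$ is the indicator of $\{s>1-2\bar\varphi_m\}$, and
\[
\beta_m=\bar\varphi_m(1-\bar\varphi_m)\to t(1-t)>0.
\]
After any other message, $u-t$ does not change sign on the actions used, and its mean tends to zero. So $\beta_m\to0$, the action $a^*$ is used for large $n$, and $a_m$ is within $4\delta_n$ of the closed convex set on which $a^*$ is optimal.

For large $n$, then, frontier messages have strictly larger $\beta_m$ than all others. Adding two incentive constraints gives $(h(\omega)-h(\omega'))(\beta_m-\beta_{m'})\ge0$. Let $\nu_n\le\pi$ be the measure of states that send non-frontier messages. It follows that there is a value $h^*$ of $h$ such that
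\begin{equation}\label{eq:lower}
\nu_n=\pi\ \text{ on }\{h<h^*\},\qquad\nu_n=0\ \text{ on }\{h>h^*\}.
\end{equation}
Pass to a subsequence on which $h^*$ is constant and $\nu_n\to\nu$. Then $\nu$ also satisfies \eqref{eq:lower}. Since $d(a_m)\to0$ on frontier messages, $\int d\,\mathrm d\nu=d(\bo)$, and so $\nu\ne0$. By the previous paragraph, $a^*$ is optimal at the mean of $\nu$. Hence $\int g\,\mathrm d\nu\le0$. Also $\nu\ne\pi$, because $a^*$ is not optimal at $\bo$.

The function $d$ integrates to zero against the nonzero measure $\pi-\nu$, and $\pi(d=0)=0$. So $\pi-\nu$ gives positive mass to $\{d<0\}$. By \eqref{eq:lower}, $\nu$ vanishes on $\{d\ge0\}$, and it is therefore a residual pool. By \eqref{eq:quantile} and \eqref{eq:lower}, it equals $\pi$ on $N_>$ and vanishes on $N_<$. But then $\int g\,\mathrm d\nu>0$, a contradiction.
\end{proof}

\end{document}
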